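\documentclass[reqno]{amsart}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\overline{\nu}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Bk}{\mathfrak{B}}

\begin{document}

\title[A short proof for coupled non-local equations]{Time-changed Feller processes and their \\ coupled non-local equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ascione, Scalas, Toaldo and Torricelli proved that a Feller process, time-changed by the undershooting of an independent special subordinator, gives the unique solution of an equation that is jointly non-local in time and space. We give a short proof of their theorem. At each point of space-time the equation reduces to an identity for one function of a real variable, and this identity follows from Fubini's theorem. No derivative of the solution is estimated and no Laplace transform is inverted. The argument removes two of the original hypotheses and applies to every driftless subordinator whose L\'evy measure is infinite and has no atoms. It also yields the non-local Black--Scholes equation for every stable index in $(0,1)$.
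\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A continuous time random walk (CTRW) waits a random time before each jump. When the waiting times have heavy tails, its scaling limits describe anomalous diffusion \cite{MK}. If jumps and waiting times are independent, the limit is a Markov process run with the inverse $L$ of an independent subordinator $S$. Its governing equation then contains separate operators in time and in space \cite{BM,Koc}.

In a coupled walk each jump depends on the wait before it. A basic limit of such walks is $X(t)=M(H(t))$, where $M$ is a Feller process with generator $G$ and $H(t)=S(L(t)-)$ is the undershooting of an independent subordinator. Let $\phi$ be the Laplace exponent of $S$ and $\bn$ the tail of its L\'evy measure $\nu$. The equation for $q(t,x)=\E^x[u(X(t))]$ is
\begin{equation}\label{eq:intro}
\phi(\partial_t-G)q(t,x)=\bn(t)\,q(0,x).
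\end{equation}
For example, if $G=\Delta$ and $S$ is $\alpha$-stable, it reads $(\partial_t-\Delta)^\alpha q=t^{-\alpha}u/\Gamma(1-\alpha)$.

Equations of this type were derived through Fourier--Laplace transforms in \cite{BMS}; related backward equations are in \cite{BS}. Existence and uniqueness of a pointwise solution of \eqref{eq:intro} is the main theorem of Ascione, Scalas, Toaldo and Torricelli \cite[Theorem 5.2]{ASTT}. They assume that $\phi$ is special, that its potential density is integrable against $|\log t|$ near zero, and that $S(t)$ has a density. They first prove that $q$ is absolutely continuous in time, using Phillips' theorem, Dynkin's formula and weak compactness in $L^1$. A Laplace transform computation then gives \eqref{eq:intro} for almost every $t$, and a right-continuity argument extends it to every $t$. Bio\v{c}i\'c and Toaldo \cite{BT} later recovered the form of the equation from a harmonic problem and proved well-posedness for the overshooting; see also their survey \cite{BT2}. We know of no other proof of the theorem for the undershooting.

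Here we verify \eqref{eq:intro} directly at each point $(t,x)$. By the semigroup law, the left-hand side involves $M$ only through the real function $f(y)=P_yu(x)$. Constants satisfy the equation, so we may assume $f(t)=0$. This zero cancels the singularity of $\bn$ at the origin, and $z\mapsto f(t-z)\bn(z)$ has bounded variation. It is therefore a mixture of step functions. For a step function, the identity to be proved says that the law of the undershooting has total mass one.

Several ingredients come from earlier work. Convolution with the potential measure is the classical inverse of a convolution-type derivative; see \cite{Koc,CKKW,BLS}. The closest argument to ours is that of Bertoin and Yor \cite{BY}. They integrate an identity for step functions to show that functions of bounded variation lie in the domain of the extended generator of a driftless subordinator. Our uniqueness proof is the maximum principle of \cite[Proposition 3.5]{ASTT}, with a weight as is customary for parabolic equations. What we add is the reduction to Lemma \ref{lem:key} and the cancellation that proves it, which replace the regularity theory and the transform computations.

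The process $X$ also serves as a model of prices whose returns depend on the time between trades \cite{JT}. A call payoff is not in the domain of $G$, and \cite{ASTT} treats it by a separate argument for stable subordinators of index $\alpha>1/2$. Our two lemmas cover this case too, for all $\alpha\in(0,1)$.

\subsection*{Structure of the article and summary of the results}
\begin{itemize}
\item Section \ref{sec:prelim} fixes notation and states the standard facts that we use.
\item Section \ref{sec:op} defines the operator and proves the maximum principle.
\item Section \ref{sec:under} gives the law of the undershooting and the scalar identity, Lemma \ref{lem:key}.
\item Section \ref{sec:main} states and proves the main result, Theorem \ref{thm:main}, which contains \cite[Theorem 5.2]{ASTT}. No result of \cite{ASTT} is used.
\item Section \ref{sec:fin} applies the same argument to call options. The main result does not depend on it.
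\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Let $E$ be a locally compact separable Hausdorff space. We write $C_0(E)$ for the continuous real functions vanishing at infinity, with the supremum norm $\|\cdot\|$.

\subsection{Feller semigroups}
A Feller semigroup $(P_t)_{t\ge0}$ is a strongly continuous semigroup of positive contractions of $C_0(E)$. Each $P_t$ is given by a sub-probability kernel, and we use the same symbol for the action of this kernel on any function it integrates. The associated c\`adl\`ag process $M$ satisfies $P_tu(x)=\E^x[u(M(t))]$, with $u=0$ at the cemetery if $M$ is killed. If $u$ belongs to the domain $\Dom(G)$ of the generator, then $y\mapsto P_yu(x)$ is $C^1$ on $[0,\infty)$, with derivative $P_yGu(x)$.

\subsection{Bernstein functions}
We denote by $\Bk_0$ the class of functions
\[
\phi(\lambda)=\int_0^\infty(1-e^{-\lambda s})\,\nu(ds),\qquad\text{where}\quad \int_0^\infty(1\wedge s)\,\nu(ds)<\infty,\quad \nu((0,\infty))=\infty .
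\]
Throughout, $\phi\in\Bk_0$ and $\bn(z)=\nu((z,\infty))$. Thus $\bn(0)=\infty$, and for $t>0$
\begin{equation}\label{eq:levy}
\int_{(0,t]}z\,\nu(dz)+t\,\bn(t)=\int_0^t\bn(z)\,dz<\infty .
\end{equation}
Let $S$ be the subordinator with $S(0)=0$ and $\E[e^{-\lambda S(r)}]=e^{-r\phi(\lambda)}$. It is strictly increasing, unbounded, and equal to the sum of its jumps $\Delta S(r)$. Its potential measure $U(dy)=\int_0^\infty\bP(S(r)\in dy)\,dr$ is finite on bounded sets and has no mass at $0$. We write $U(a)=U([0,a])$ for $a>0$ and $U(a)=0$ for $a\le0$.

The compensation formula \cite[Section O.5]{Ber} states that, for a predictable process $Z\ge0$ and a Borel function $h\ge0$,
\begin{equation}\label{eq:comp}
\E\sum_{r:\,\Delta S(r)>0}Z(r)\,h(S(r-),\Delta S(r))=\E\int_0^\infty Z(r)\int_0^\infty h(S(r-),s)\,\nu(ds)\,dr .
\end{equation}
For $Z=1$ the right-hand side is $\iint h(y,s)\,\nu(ds)\,U(dy)$.

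The function $\phi$ is \emph{special} if $\lambda/\phi(\lambda)$ is also a Bernstein function. In that case $U$ has a non-increasing density $u^\phi$ on $(0,\infty)$ \cite[Theorem 10.3]{SSV}. We use no other property of special functions.

\section{The non-local operator}\label{sec:op}

For $w:[0,\infty)\times E\to\R$ we write $P_sw(r,x)$ for $(P_sw(r,\cdot))(x)$. The operator and the notion of solution are those of \cite{ASTT}.

\begin{defin}\label{def:sol}
For $t>0$ and $x\in E$ set
\begin{equation}\label{eq:op}
\phi(\partial_t-G)w(t,x)=\int_0^\infty\Big(w(t,x)-\one_{[0,t]}(s)\,P_sw(t-s,x)\Big)\,\nu(ds),
\end{equation}
whenever the integrand is $\nu$-integrable. A \emph{solution} of \eqref{eq:intro} is a continuous function on $[0,\infty)\times E$ for which \eqref{eq:op} is defined and \eqref{eq:intro} holds at every $t>0$ and $x\in E$.
\end{defin}

The main theorem needs the following maximum principle only with $V=1$.

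\begin{lem}\label{lem:max}
Let $V:[0,T]\times E\to(0,\infty)$ be continuous, with $P_sV(t-s,x)\le V(t,x)$ for $0\le s\le t\le T$ and $x\in E$. Suppose that $w/V\in C_0([0,T]\times E)$, that $w(0,\cdot)=0$, and that $\phi(\partial_t-G)w=0$ on $(0,T]\times E$. Then $w=0$.
\end{lem}

\begin{proof}
If not, after a change of sign we have $c=\max(w/V)>0$. The maximum points form a compact set. Choose one, $(t,x)$, with $t$ as small as possible; then $t>0$. For $0<s\le t$ we have $w(t-s,\cdot)<cV(t-s,\cdot)$ everywhere, and hence
\[
P_sw(t-s,x)<cV(t,x)=w(t,x).
\]
(If the kernel $P_s(x,\cdot)$ vanishes, this is just $0<cV(t,x)$.) Since also $w(t,x)>0$, the integrand in \eqref{eq:op} is strictly positive for every $s>0$. Its integral cannot be zero.
\end{proof}

\section{The undershooting of a subordinator}\label{sec:under}

For $t\ge0$ define
\[
L(t)=\inf\{r\ge0:S(r)>t\},\qquad H(t)=S(L(t)-),
\]
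with $S(0-)=0$. Note that $0\le H(t)\le t$. The first assertion of the next lemma is classical \cite[Proposition III.2 and Theorem III.4]{Ber}. We include a proof for special $\phi$, because the same estimate gives the second assertion.

\begin{lem}\label{lem:law}
Let $t>0$. Almost surely $H(t)<t<S(L(t))$, and
\begin{equation}\label{eq:law}
\bP(H(t)\in dy)=\bn(t-y)\,U(dy),\qquad 0\le y\le t .
\end{equation}
If $\phi$ is special, then $\nu(\{t\})=0$.
\end{lem}

\begin{proof}
Formula \eqref{eq:comp}, applied to the jump with $S(r-)\le t<S(r)$, gives
\[
\bP\big(H(t)\in dy,\ S(L(t))>t\big)=\bn(t-y)\,U(dy),\qquad 0\le y\le t.
\]
Let $k(t)\le1$ be the total mass of this measure. Since $\bn(0)=\infty$, we must have $U(\{t\})=0$, so there is no mass at $y=t$. The first assertion thus reduces to $k(t)=1$. For general $\phi\in\Bk_0$ this is Kesten's theorem \cite{Kes}: a driftless subordinator with infinite L\'evy measure satisfies $\bP(S(L(t))>t)=1$ for every $t>0$.

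For special $\phi$ we argue directly. As $S$ is the sum of its jumps, the intervals $[S(r-),S(r))$ cover Lebesgue-almost every level, so $k=1$ almost everywhere. Put $c=t/2$. For $0\le\varepsilon<c$,
\[
k(t+\varepsilon)=\int_0^c\bn(t+\varepsilon-y)\,u^\phi(y)\,dy+\int_0^{c+\varepsilon}\bn(z)\,u^\phi(t+\varepsilon-z)\,dz .
\]
Both integrands are non-increasing in $\varepsilon$, and $\bn(t-y)-\bn(t+\varepsilon-y)\ge\nu(\{t\})$ for $0<y<\varepsilon$. Hence
\[
k(t+\varepsilon)\le k(t)-\nu(\{t\})\,U(\varepsilon)+\varepsilon\,\bn(c)\,u^\phi(c).
\]
Letting $\varepsilon\downarrow0$ through values with $k(t+\varepsilon)=1$ gives $k(t)=1$. So $k\equiv1$, and the same inequality yields $\nu(\{t\})\,u^\phi(\varepsilon)\le\bn(c)\,u^\phi(c)$. But $u^\phi(0+)=\infty$, because $1=k(r)\le u^\phi(0+)\int_0^r\bn(z)\,dz$ for all $r>0$. Therefore $\nu(\{t\})=0$.
\end{proof}

We record two consequences. First, $H$ is almost surely continuous at each fixed $t\ge0$: it is constant near $t$ if $t>0$, and $H(r)\le r$ settles $t=0$. Second, by Tonelli's theorem and \eqref{eq:law},
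\begin{equation}\label{eq:step}
\int_0^\infty\big(U(a)-U(a-s)\big)\,\nu(ds)=\int_{[0,a]}\bn(a-y)\,U(dy)=\one_{\{a>0\}},\qquad a\ge0 .
\end{equation}

\begin{lem}\label{lem:key}
Let $t>0$, and let $f:[0,t]\to\R$ be absolutely continuous with $f'$ bounded near $t$. Set
\[
F(s)=\E\big[f(s+H(t-s))\big]\quad\text{for }0\le s\le t,\qquad F(s)=0\quad\text{for }s>t .
\]
Then $F(0)-F(\cdot)$ is $\nu$-integrable and
\begin{equation}\label{eq:key}
\int_0^\infty\big(F(0)-F(s)\big)\,\nu(ds)=\bn(t)\,f(0)+\nu(\{t\})\big(f(0)-f(t)\big).
\end{equation}
\end{lem}

\begin{proof}
The claim is linear in $f$ and is immediate for constants. We may therefore assume $f(t)=0$, so that $|f(t-z)|\le Cz$ on $[0,t]$. Put $g(z)=f(t-z)\,\bn(z)$ for $0<z\le t$. By the product rule, its Stieltjes measure is
\[
\mu(dz)=-f'(t-z)\,\bn(z)\,dz-f(t-z)\,\nu(dz).
\]
Both terms have finite variation on $(0,t]$. Near $z=0$ this follows from \eqref{eq:levy}, and away from $0$ it is clear. Moreover $g(0+)=0$, again by \eqref{eq:levy}. Hence $g(z)=\mu((0,z])$.

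For $0\le s<t$, \eqref{eq:law} and Fubini's theorem give
\[
F(s)=\int_{[0,t-s)}g(t-s-y)\,U(dy)=\int_{(0,t]}U(t-s-z)\,\mu(dz).
\]
The first and last expressions also agree for $s\ge t$, where both vanish. Now apply \eqref{eq:step} with $a=t-z$:
\[
\int_0^\infty\big(F(0)-F(s)\big)\,\nu(ds)=\int_{(0,t]}\int_0^\infty\big(U(t-z)-U(t-z-s)\big)\,\nu(ds)\,\mu(dz)=\mu((0,t)).
\]
The inner integrand is non-negative, so the same computation with $|\mu|$ proves absolute convergence and justifies the exchange of integrals. Finally, $\mu((0,t))=g(t-)=f(0)\,\nu([t,\infty))$, which is \eqref{eq:key}.
\end{proof}

\section{The coupled non-local equation for time-changed Feller processes}\label{sec:main}

Let $M$ be an $E$-valued Feller process independent of $S$, with semigroup $(P_t)_{t\ge0}$ and generator $G$. Set $X(t)=M(H(t))$. We say that $\lim_{x\to\infty}q(t,x)=0$ \emph{locally uniformly in $t$} if, for all $T,\varepsilon>0$, there is a compact $K\subset E$ with $|q|<\varepsilon$ on $[0,T]\times(E\setminus K)$.

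\begin{thm}\label{thm:main}
Let $\phi\in\Bk_0$ be special or, more generally, have a L\'evy measure without atoms. For every $u\in\Dom(G)$, the function $q(t,x)=\E^x[u(X(t))]$ is the unique solution, in the sense of Definition \ref{def:sol}, of
\begin{equation}\label{eq:main}
\begin{cases}
\phi(\partial_t-G)q(t,x)=\bn(t)\,q(0,x), & t>0,\ x\in E,\\
q(0,x)=u(x), & x\in E,\\
\lim_{x\to\infty}q(t,x)=0 & \text{locally uniformly in }t\ge0 .
\end{cases}
\end{equation}
\end{thm}

\begin{rmk}
Theorem 5.2 of \cite{ASTT} is this statement for special $\phi$, under the additional assumptions that $\int_0^1|\log y|\,u^\phi(y)\,dy<\infty$ and that $S(t)$ has a density. The measure $\bP^{(x,0)}$ used there is our $\bP^x$.
\end{rmk}

\subsection{Regularity of $q$}
We need only continuity. By independence,
\begin{equation}\label{eq:q}
q(t,\cdot)=\E\big[P_{H(t)}u\big],
\end{equation}
a Bochner integral in $C_0(E)$. Since $H$ is almost surely continuous at $t$, strong continuity and bounded convergence give
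\[
\|q(r,\cdot)-q(t,\cdot)\|\le\E\big\|P_{H(r)}u-P_{H(t)}u\big\|\longrightarrow0\qquad\text{as }r\to t .
\]
Thus $t\mapsto q(t,\cdot)$ is continuous from $[0,\infty)$ to $C_0(E)$, and $q$ is jointly continuous. The set $\{q(t,\cdot):t\le T\}$ is compact in $C_0(E)$, so it is covered by finitely many balls of any given radius. Its elements therefore vanish at infinity uniformly, which is the last condition in \eqref{eq:main}. The initial condition holds because $H(0)=0$.

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Fix $t>0$ and $x\in E$, and let $f(y)=P_yu(x)$. This function is $C^1$. By \eqref{eq:q} and the semigroup law,
\begin{equation}\label{eq:shift}
P_sq(t-s,x)=\E\big[f(s+H(t-s))\big],\qquad 0\le s\le t .
\end{equation}
The integrand in \eqref{eq:op} is therefore the function $F(0)-F(s)$ of Lemma \ref{lem:key}. It is $\nu$-integrable, and
\begin{equation}\label{eq:atoms}
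\phi(\partial_t-G)q(t,x)=\bn(t)\,u(x)+\nu(\{t\})\big(u(x)-P_tu(x)\big).
\end{equation}
The last term vanishes, by Lemma \ref{lem:law} if $\phi$ is special and by hypothesis otherwise. So $q$ solves \eqref{eq:main}.

The difference $w$ of two solutions belongs to $C_0([0,T]\times E)$ for every $T$, vanishes at $t=0$, and satisfies $\phi(\partial_t-G)w=0$. Lemma \ref{lem:max} with $V=1$ gives $w=0$.
\end{proof}

\begin{rmk}
Formula \eqref{eq:atoms} holds for every $\phi\in\Bk_0$. It shows that the condition on atoms cannot be dropped: at an atom $t$ of $\nu$, the function $q$ fails the equation unless $P_tu=u$.
\end{rmk}

\section{Option pricing with the undershooting}\label{sec:fin}

\subsection{The price process}
Let $E=(0,\infty)$ and $M(t)=xe^{B(t)-t/2}$, where $B$ is a standard Brownian motion independent of $S$. Then $G=\frac{x^2}{2}\partial_x^2$. The price is $X(t)=M(H(t))$ and its age is $\gamma(t)=t-H(t)$. By Girsanov's theorem applied conditionally on $S$, this is the model of \cite[Section 6]{ASTT} under the pricing measure used there. Let $\mathcal N_t=\sigma(X(r),\gamma(r):r\le t)$, fix a strike $K>0$, and put $u(x)=(x-K)_+$.

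The classical Black--Scholes price $q_{\rm BS}(y,x)=P_yu(x)$ is continuous on $[0,\infty)\times E$ and satisfies
\begin{equation}\label{eq:bs}
0\le q_{\rm BS}(y,x)\le x,\qquad \partial_yq_{\rm BS}(y,x)=\sqrt{\frac{Kx}{8\pi y}}\,\exp\Big(-\frac{\log^2(x/K)}{2y}-\frac y8\Big).
\end{equation}

\subsection{The coupled non-local Black--Scholes equation}
Let $\mathcal C$ be the class of continuous functions $w$ on $[0,\infty)\times E$ such that, for every $T$, there are $C,\beta>0$ with $|w(t,x)|\le Ce^{\beta|\log x|}$ on $[0,T]\times E$.

\begin{thm}\label{thm:bs}
Let $\phi$ be as in Theorem \ref{thm:main}, for instance $\phi(\lambda)=\lambda^\alpha$ with $\alpha\in(0,1)$. Then $q(t,x)=\E^x[(X(t)-K)_+]$ is the unique solution of \eqref{eq:intro} in $\mathcal C$ with $q(0,x)=(x-K)_+$. Moreover, for $0<t<T$ the seasoned price is $\E^x[u(X(T))\mid\mathcal N_t]=q_\star(t,X(t),\gamma(t))$, where
\begin{equation}\label{eq:season}
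q_\star(t,x,a)=\frac{1}{\bn(a)}\Big(\bn(a+T-t)\,u(x)+\int_{(a,\,a+T-t]}P_sq(a+T-t-s,x)\,\nu(ds)\Big).
\end{equation}
\end{thm}

\begin{rmk}
For $\phi(\lambda)=\lambda^\alpha$ with $\alpha>1/2$, the first assertion is part of \cite[Theorem 6.11]{ASTT}. The restriction on $\alpha$ arises there from computing $Gq$, which we never need. Formula \eqref{eq:season} is an instance of the renewal equation of Meerschaert and Straka \cite{MS}. It differs from the formula printed in \cite[Theorem 6.11]{ASTT}, which depends on an auxiliary parameter $v$ and does not reduce to the payoff at $t=T$. We prove \eqref{eq:season} in its place.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:bs}}
\begin{proof}
\emph{Existence.} We have $q(t,x)=\E[q_{\rm BS}(H(t),x)]$. By \eqref{eq:bs} and bounded convergence, $q$ is continuous and $0\le q\le x$, so $q\in\mathcal C$. Tonelli's theorem gives \eqref{eq:shift} with $f=q_{\rm BS}(\cdot,x)$. By \eqref{eq:bs}, $f'$ is integrable on $(0,t)$ and bounded near $t$. Lemma \ref{lem:key} now gives the equation.

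\emph{Uniqueness.} Let $w$ be the difference of two solutions, with $|w|\le Ce^{\beta|\log x|}$ on $[0,T]\times E$. Choose $b>\beta+1$ and set
\[
V(t,x)=e^{b(b-1)t/2}\big(x^b+x^{1-b}\big).
\]
The operator $P_s$ multiplies $x^p$ by $e^{p(p-1)s/2}$, so $P_sV(t-s,x)=V(t,x)$. Also $w/V\in C_0([0,T]\times E)$. Lemma \ref{lem:max} gives $w=0$.

\emph{The seasoned price.} Let $\mathcal S$ be the $\sigma$-field of the strict past of $S$ at the stopping time $L(t)$, and let $J=\Delta S(L(t))$. By \eqref{eq:comp} and Lemma \ref{lem:law}, the law of $J$ given $\mathcal S$ is $\one_{\{s>\gamma(t)\}}\,\nu(ds)/\bn(\gamma(t))$. By the strong Markov property, $S'=S(L(t)+\cdot)-S(L(t))$ is a copy of $S$ independent of $(\mathcal S,J)$. Let $H'$ be its undershooting and put $R=\gamma(t)+T-t$. Since $\nu$ has no atoms, $J\ne R$ almost surely, and
\[
H(T)-H(t)=\one_{\{J<R\}}\big(J+H'(R-J)\big).
\]
Given $S$ and the path of $M$ up to time $H(t)$, the expectation of $u(X(T))$ is $P_{H(T)-H(t)}u(X(t))$, by the Markov property of $M$. Average this over $S'$, using \eqref{eq:shift}, and then over $J$. We find that the expectation of $u(X(T))$ given $\mathcal S$ and $M(\cdot\wedge H(t))$ is $q_\star(t,X(t),\gamma(t))$. This conditioning contains $\mathcal N_t$ and the result is $\mathcal N_t$-measurable, which completes the proof.
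\end{proof}

\end{document}
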